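\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\Vs}{\mathsf{V}}
\newcommand{\Ts}{\mathsf{T}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\Am}{\mathrm{A}}
\newcommand{\At}{\mathrm{A}^{\mathsf{T}}}
\newcommand{\Afin}{\mathring{\mathrm{A}}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\Mm}{\mathrm{M}}
\newcommand{\Xm}{\mathrm{X}}
\newcommand{\lam}{\lambda}
\newcommand{\ot}{\otimes}

\begin{document}
\title{Poincar\'e Series for Tensor Invariants\\ from the Character Table}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benkart expressed the generating function for the multiplicities of an irreducible module of a finite group in the tensor powers of a fixed module as a quotient of two determinants, and she factored the denominator. We prove both assertions by a single calculation: multiply the two matrices by the character table and remove the same factors from their rows. No recursion for the multiplicities, count of walks, or linear system for the series is needed.
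\end{abstract}

\noindent\textbf{MSC Numbers (2020)}: 05E10, 20C15, 14E16\\
\textbf{Keywords}: character table, tensor invariants, Poincar\'e series, McKay correspondence

\section{Introduction}

Fix a finite group $\GG$ and a finite-dimensional complex $\GG$-module $\Vs$ with character $\chi_\Vs$. Write $\GG^0,\dots,\GG^r$ for the irreducible complex $\GG$-modules, with $\GG^0$ trivial, and $\chi_0,\dots,\chi_r$ for their characters. Let $\Gamma\subseteq\GG$ consist of one element from each conjugacy class. The decompositions
\[
\GG^\lam\ot\Vs\cong\bigoplus_{\nu=0}^r a_{\lam,\nu}\,\GG^\nu,
\qquad
\Vs^{\ot k}\cong\bigoplus_{\lam=0}^r \mm_k^\lam\,\GG^\lam
\]
define the adjacency matrix $\Am=(a_{\lam,\nu})$ of the \emph{representation graph} $\mathcal R_\Vs(\GG)$ and the \emph{Poincar\'e series} $\mm^\lam(t)=\sum_{k\ge0}\mm_k^\lam\,t^k$. Here $\Vs^{\ot 0}=\GG^0$. The series $\mm^0(t)$ counts the invariants of the tensor algebra $\Ts(\Vs)$ by degree.

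We use two facts from a first course on characters \cite[Props.~2.1 and 2.30]{FH}.
\begin{itemize}
\item[(i)] Direct sums, tensor products and duals of modules correspond to sums, products and complex conjugates of characters. In particular,
\begin{equation}\label{eq:def}
\chi_\Vs\,\chi_\lam=\sum_\nu a_{\lam,\nu}\,\chi_\nu,
\qquad
\chi_\Vs^{\,k}=\sum_\lam \mm_k^\lam\,\chi_\lam .
\end{equation}
\item[(ii)] The $\chi_\lam$ are an orthonormal basis of the class functions. In particular, the character table $\Xm=(\chi_\lam(g))$, written with rows indexed by $g\in\Gamma$ and columns by $\lam$, is square, and $\det\Xm\ne0$.
\end{itemize}

For $\Vs$ faithful and self-dual, Benkart \cite[Thm.~2.1]{B} showed that $\mm^\mu(t)$ is a cofactor of $\Id-t\Am$ divided by $\det(\Id-t\Am)$, and that this denominator equals $\prod_{g\in\Gamma}(1-\chi_\Vs(g)t)$. Her proof has three stages.
\begin{itemize}
\item[(a)] A computation with $\mathsf{Hom}$ spaces gives a recursion for the multiplicities, and hence a linear system for the series $\mm^\lam(t)$.
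\item[(b)] The system is shown to be nonsingular and is solved by Cramer's rule.
\item[(c)] The denominator is factored using Steinberg's description \cite{Ste} of the spectrum of $(\dim\Vs)\,\Id-\Am$.
\end{itemize}
Benkart and Moon \cite[Thm.~1.12]{BM} removed both hypotheses on $\Vs$, after transposing $\Am$ in the numerator. They replace (a) and (b) by a general proposition on walks in directed graphs, and they obtain the spectrum in (c) from the first relation in \eqref{eq:def}. Jing, Wang and Zhang \cite{JWZ} extended Benkart's formulas to the McKay--Slodowy correspondence.

The purpose of this note is to prove the whole theorem, in the generality of \cite{BM}, by a calculation about as long as stage (c) alone. Both \cite{B} and \cite{BM} apply the character table to the matrix in the denominator. We apply it to the matrix in the numerator as well. There the distinguished column turns into the constant function $1$, and the row divisions that evaluate the denominator turn this column into the geometric series $1/(1-t\chi_\Vs)$, which is the graded character of $\Ts(\Vs)$. Thus the Poincar\'e series appears in the course of evaluating the determinant, and we never have to relate it to the powers of $\Am$ or to the inverse of $\Id-t\Am$.

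The earlier proofs are already elementary, and our contribution is this shortcut. Its ingredients are classical. Factoring a determinant by multiplying by a character table is the familiar method for circulants and for Dedekind's determinant of an abelian group (see \cite{C}). Its use for $\Am$ is the eigenvector observation of McKay \cite{Mc} and Steinberg \cite{Ste}. The graded character of $\Ts(\Vs)$ underlies the Molien-type formulas of Dicks and Formanek \cite{DF} and of \cite{BM}, and Rossmann \cite{Ro} works with the corresponding character of the symmetric algebra. The one column operation we perform is the one in the textbook proof of Cramer's rule, applied here to $\Xm$.

\section{Poincar\'e series and the character table}

\subsection{The determinant formula for tensor multiplicities}

All computations take place over the ring $\CC[[t]]$ of formal power series. We identify a class function with the column of its values on $\Gamma$. Then $\Xm=(\chi_0,\dots,\chi_r)$, and $\Xm$ sends a column $(c_\lam)$ to the function $\sum_\lam c_\lam\chi_\lam$.

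\begin{thm}[Benkart; Benkart--Moon]\label{T:main}
Let $\Vs$ be any finite-dimensional complex module for a finite group $\GG$. For $0\le\mu\le r$, form $\Mm^\mu$ from $\Id-t\At$ by putting $\underline\delta=(1,0,\dots,0)^{\mathsf T}$ in place of column $\mu$. Then
\begin{equation}\label{eq:main}
\mm^\mu(t)=\frac{\det\Mm^\mu}{\det(\Id-t\Am)}
=\frac{\det\Mm^\mu}{\prod_{g\in\Gamma}\bigl(1-\chi_\Vs(g)t\bigr)}.
\end{equation}
If $\Vs\cong\Vs^*$, then $\At=\Am$, so that \eqref{eq:main} is exactly the formula of {\rm\cite[Thm.~2.1]{B}}.
\end{thm}

\begin{proof}
Put $f=1-t\chi_\Vs$; each value $f(g)$ is a unit of $\CC[[t]]$. By \eqref{eq:def}, $\Xm$ sends column $\lam$ of $\Id-t\At$ to $\chi_\lam-t\sum_\nu a_{\lam,\nu}\chi_\nu=f\chi_\lam$. It sends $\underline\delta$ to $\chi_0=1$. Hence
\[
\Xm(\Id-t\At)=(f\chi_0,\dots,f\chi_r),
\qquad
\Xm\Mm^\mu=(f\chi_0,\dots,1,\dots,f\chi_r),
\]
with the $1$ in position $\mu$. In both matrices, divide each row $g$ by $f(g)$. The first becomes $\Xm$. The second becomes $\Xm$ with column $\mu$ changed to
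\[
\frac1f=\sum_{k\ge0}\chi_\Vs^{\,k}\,t^k=\sum_\lam\mm^\lam(t)\,\chi_\lam .
\]
The terms with $\lam\ne\mu$ are multiples of the other columns, so this matrix has determinant $\mm^\mu(t)\det\Xm$. Taking determinants and cancelling $\det\Xm$, we get
\[
\det(\Id-t\Am)=\prod_{g\in\Gamma}f(g),
\qquad
\det\Mm^\mu=\mm^\mu(t)\prod_{g\in\Gamma}f(g),
\]
which proves \eqref{eq:main}.

If $\Vs\cong\Vs^*$, then $\chi_\Vs$ is real, and conjugating the integer
$a_{\lam,\nu}=|\GG|^{-1}\sum_{g\in\GG}\chi_\Vs(g)\chi_\lam(g)\overline{\chi_\nu(g)}$ gives $a_{\lam,\nu}=a_{\nu,\lam}$.
\end{proof}

\begin{remark}
Each row contributes its own factor, so no separate argument about multiplicities of eigenvalues is needed when $\chi_\Vs$ takes the same value on several classes.

Apart from \eqref{eq:def}, the proof of \eqref{eq:main} uses only that $\Xm$ is square and nonsingular. The squareness is itself a consequence of the theorem, even under the hypotheses of \cite{B}. Indeed, $\Vs=\GG^0\oplus\CC\GG$ is faithful and self-dual, and for this module $\Am=\Id+\mathsf d\mathsf d^{\mathsf T}$, where $\mathsf d$ is the column of dimensions of the $\GG^\lam$. This matrix is positive definite, so $\det(\Id-t\Am)$ has degree $r+1$. The character $\chi_\Vs$ vanishes nowhere, so the product in \eqref{eq:main} has degree $|\Gamma|$. Thus \eqref{eq:main} for $\mu=0$ forces $|\Gamma|=r+1$.
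\end{remark}

\subsection{$\mathbf S_3$ example}

Take the symmetric group $\mathbf S_3$, with $\Gamma=\{1,(12),(123)\}$. Let $\Vs=\GG^1$ be its two-dimensional irreducible module and $\GG^2$ the sign module. The values of $f$ are $1-2t$, $1$ and $1+t$, and the product $\Xm\Mm^0$ is
\[
\begin{pmatrix}1&2&1\\1&0&-1\\1&-1&1\end{pmatrix}
\begin{pmatrix}1&-t&0\\0&1-t&-t\\0&-t&1\end{pmatrix}
=
\begin{pmatrix}1&2(1-2t)&1-2t\\1&0&-1\\1&-(1+t)&1+t\end{pmatrix}.
\]
Dividing the rows by the values of $f$ restores the last two columns of $\Xm$ and leaves the graded character of $\Ts(\Vs)$ in the first. Since $\det\Mm^0=1-t-t^2$, the result is
\[
\mm^0(t)=\frac{1-t-t^2}{(1-2t)(1+t)}=1+t^2+t^3+3t^4+5t^5+\cdots.
\]

\section{The finite subgroups of $\SU_2$}

Suppose that $\GG$ is a nontrivial finite subgroup of $\SU_2$ and that $\Vs=\CC^2$. McKay's theorem \cite{Mc} says that $\mathcal R_\Vs(\GG)$ is an affine Dynkin diagram of type $\mathsf A$, $\mathsf D$ or $\mathsf E$ whose affine node is $0$. Deleting row and column $0$ from $\Am$ therefore leaves the adjacency matrix $\Afin$ of the finite Dynkin diagram. As in \cite{B}, Theorem~\ref{T:main} specializes to a formula involving the two diagrams.

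\begin{thm}[{\cite[Thm.~3.1]{B}}]\label{T:su}
For such $\GG$ and $\Vs$,
\[
\sum_{k\ge0}\dim(\Vs^{\ot k})^\GG\,t^k
=\frac{\det(\Id-t\Afin)}{\det(\Id-t\Am)}
=\frac{\det(\Id-t\Afin)}{\prod_{g\in\Gamma}\bigl(1-\chi_\Vs(g)t\bigr)}.
\]
\end{thm}

\begin{proof}
Set $\mu=0$ in \eqref{eq:main} and expand $\det\Mm^0$ along its column $\underline\delta$.
\end{proof}

\begin{remark}
Benkart compares Theorem~\ref{T:su} with Ebeling's formula \cite{E} for the symmetric algebra $\mathsf S(\Vs)$. The determinant identity behind that formula comes from the same calculation. If $g\in\SU_2$ has eigenvalues $z^{\pm1}$, its graded trace on $\mathsf S(\Vs)$ is the reciprocal of $(1-zt)(1-z^{-1}t)=1-\chi_\Vs(g)t+t^2$. So in the proof of Theorem~\ref{T:main} we may take $f=1-t\chi_\Vs+t^2$ and use $\mathrm N=(1+t^2)\Id-t\Am$ in place of $\Id-t\At$. The Poincar\'e series for $\GG^\mu$ in $\mathsf S(\Vs)$ is then
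\[
\frac{\det\mathrm N^\mu}{\det\mathrm N}
=\frac{\det\mathrm N^\mu}{\prod_{g\in\Gamma}\bigl(1-\chi_\Vs(g)t+t^2\bigr)},
\]
where $\mathrm N^\mu$ is $\mathrm N$ with $\underline\delta$ in place of column $\mu$.
\end{remark}

\end{document}
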